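\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\e}{\mathop{\mathbf{e}}\nolimits}
\renewcommand{\labelenumi}{\alph{enumi})}

\begin{document}
\title{Spiral Delone sets and the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Akiyama's theorem that the points
$\sqrt n\,e^{2\pi i n\alpha}$ form a Delone set exactly when $\alpha$ is badly
approximable. It needs neither the three distance theorem nor continued
fractions, and it improves three of the four constants in his quantitative
version.
\end{abstract}
\maketitle

A standard model of a sunflower head puts the $n$-th floret at distance
$\sqrt n$ from the center and turns by a fixed angle from each floret to the
next. Akiyama \cite{Akiyama} determined the angles for which this pattern has
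no large holes, and those for which it has no close pairs. In this note we
prove his theorem from scratch in about a page.

A set $X\subset\C$ is called $r$-{\it relatively dense} when every open disk
of radius $r$ meets $X$, and $s$-{\it uniformly discrete} when no open disk of
radius $s$ contains two points of $X$. The latter says that distinct points of
$X$ are at least $2s$ apart. We drop the prefix when some positive $r$ or $s$
will do. A {\it Delone set} is a set with both properties.

Write $\e(x)=e^{2\pi i x}$ and $\N=\{1,2,\dots\}$. For an {\it angle}
$\alpha\in\R$ put
$$
z_n=\sqrt n\,\e(n\alpha),\qquad X(\alpha)=\{z_n\ |\ n\in\N\}.
$$
Let $\|x\|$ be the distance from $x$ to the nearest integer. We call $\alpha$
{\it badly approximable with constant} $C>0$ if
$$
q\|q\alpha\|\ge C\qquad\text{for all } q\in\N .
$$
The case $q=1$ shows that $C\le 1/2$.

\begin{thm}[Akiyama]
\label{Main}
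For any real $\alpha$, each of these conditions implies the other three.
\begin{enumerate}
\item $X(\alpha)$ is relatively dense.
\item $X(\alpha)$ is uniformly discrete.
\item $X(\alpha)$ is a Delone set.
\item $\alpha$ is badly approximable.
\end{enumerate}
\end{thm}

This is immediate from the next theorem, whose first two parts are proved in
\S\ref{Dense} and last two in \S\ref{Discrete}.

\begin{thm}
\label{Qua}
Let $\alpha$ be real and let $C,r,s$ be positive.
\begin{enumerate}
\item If $\alpha$ is badly approximable with constant $C$, then $X(\alpha)$ is
$\sqrt{10/C}$-relatively dense.
\item If $X(\alpha)$ is $r$-relatively dense, then $\alpha$ is badly
approximable with constant $1/(20r^2)$.
\item If $\alpha$ is badly approximable with constant $C$, then $X(\alpha)$ is
$\sqrt C/2$-uniformly discrete.
\item If $X(\alpha)$ is $s$-uniformly discrete, then $\alpha$ is badly
approximable with constant $s^2/13$.
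\end{enumerate}
\end{thm}

Theorem \ref{Qua} contains the quantitative result \cite[Theorem 3]{Akiyama},
which is partly phrased in terms of partial quotients. Two standard facts,
used only for this comparison, translate between the two forms
(cf.\ \cite[Theorem 1.9]{Bugeaud}). An irrational number whose partial
quotients are at most $B$ is badly approximable with constant $1/(B+2)$.
A number that is badly approximable with constant $C$ has partial quotients at
most $1/C$. So a) gives the radius $\sqrt{10(B+2)}\le\sqrt{30B}$ in place of
$6\sqrt B$, and b) bounds the partial quotients by $20r^2$ in place of $96r^2$.
Part c) is unchanged, and d) has $s^2/13$ in place of $s^2/53$.

Most of the work in \cite{Akiyama} concerns relative denseness. That property
is first converted into a system of Diophantine inequalities. The system is
then analyzed by the three distance theorem, with the lengths and
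multiplicities of the gaps read off from the continued fraction of $\alpha$.
Marklof \cite{Marklof} and Adiceam--Tsokanos \cite{AT} extended the conversion
to arbitrary sequences of directions. To get Theorem \ref{Main} from their
criteria one must still estimate the gaps of $n\alpha$ modulo $1$; see
\cite{AT,Goda} for such estimates. As recorded in \cite{AT}, Yudin
\cite{Yudin} had already shown by analytic means that a badly approximable
angle gives a Delone set.

Our simplification is to omit both the conversion and the study of gaps.
Given a point of the plane and a single fraction $p/q$, one identity locates a
nearby $z_n$. Given a good fraction, the same identity locates a hole. For
uniform discreteness Akiyama's argument is already short, and we follow it.

\section{Dirichlet's theorem and spiral arms}

We use two elementary lemmas. The estimates in the second also appear in the
proof of \cite[Lemma 6]{Akiyama}.

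\begin{lem}[Dirichlet]
\label{Dir}
For every real $Q\ge1$ there are coprime integers $p,q$ with $1\le q\le Q$ and
$|q\alpha-p|<1/Q$.
\end{lem}

\proof
Let $N=\lfloor Q\rfloor$. Two of the $N+1$ points $0,\alpha,\dots,N\alpha$ of
$\R/\Z$ are within $1/(N+1)<1/Q$ of each other. Their difference gives $p$ and
$q$, and dividing by $\gcd(p,q)$ preserves the inequalities.
\qed

\begin{lem}
\label{Polar}
For $z=R\e(\beta)$ with $R>0$, and for $n\in\N$,
$$
\max\bigl\{|\sqrt n-R|,\ 2R\|n\alpha-\beta\|\bigr\}\le |z_n-z|
\le |\sqrt n-R|+2\pi R\|n\alpha-\beta\| .
$$
\end{lem}

\proof
Put $u=R\e(n\alpha)$. Then $|z_n-u|=|\sqrt n-R|\le|z_n-z|$, and so
$|u-z|\le2|z_n-z|$. Moreover $|u-z|=2R\sin(\pi\|n\alpha-\beta\|)$ lies between
$4R\|n\alpha-\beta\|$ and $2\pi R\|n\alpha-\beta\|$. This gives the lower
bound, and the upper bound follows from $|z_n-z|\le|z_n-u|+|u-z|$.
\qed
\bigskip

To a point $z=R\e(\beta)$ and integers $p$ and $q\ge1$ we attach the numbers
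$$
\theta=q\alpha-p,\qquad \omega=q\beta-R^2\theta .
$$
Expanding the right side below, we see that for every $n$
\begin{equation}
\label{Key}
q(n\alpha-\beta)=(np-\omega)+(n-R^2)\theta .
\end{equation}

The following picture explains the proof, although it is not needed for it.
The points with $\omega\in\Z$ form $q$ equally spaced spiral arms, the
{\it parastichies} of phyllotaxis. They contain $X(\alpha)$, since $\omega=np$
at $z_n$. For coprime $p,q$, each arm carries every $q$-th point of the
sequence. To reach $X(\alpha)$ we go to the nearest arm and move along it. To
avoid $X(\alpha)$ we stay midway between two arms, where $\omega=1/2$.

Both moves have classical counterparts on the circle. Solving a congruence for
$np$ modulo $q$ is the device behind Chebyshev's theorem on inhomogeneous
approximation. Aiming midway between multiples of $1/q$ goes back at least to
Khinchin. See \cite[\S 8]{Khinchin} for both.

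\section{Relative denseness of $X(\alpha)$}\label{Dense}

{\it Proof of a) of Theorem \ref{Qua}.}
Put $r=\sqrt{10/C}$, so that $r>2$, and let $z=R\e(\beta)$ be any point. If
$R\le r/2$, then $|z_1-z|\le 1+r/2<r$. Suppose $R>r/2$. Lemma \ref{Dir} with
$Q=rR$ gives coprime $p,q$ with $|\theta|<1/(rR)$ and $q\le rR$. Since
$q|\theta|\ge C$, we have
$$
CrR<q\le rR .
$$
The $q$ integers $n$ in $(R^2-q/2,\,R^2+q/2]$ are positive, because
$q/2\le rR/2<R^2$. Their multiples $np$ cover all residues modulo $q$. Choose
$n$ among them so that $np$ is congruent modulo $q$ to an integer nearest to
$\omega$. Dividing (\ref{Key}) by $q$, we get
$$
\|n\alpha-\beta\|\le\frac1{2q}+\frac{|\theta|}2 .
$$
Also $|\sqrt n-R|\le|n-R^2|/R\le q/(2R)$. By Lemma \ref{Polar} and $C\le1/2$,
$$
|z_n-z|\le\frac q{2R}+\frac{\pi R}q+\pi R|\theta|
<\frac r2+\frac{\pi}{Cr}+\frac{\pi}{r}
\le\frac r2+\frac{3\pi}{2Cr}
=\Bigl(\frac12+\frac{3\pi}{20}\Bigr)r<r .
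$$
\qed
\bigskip

{\it Proof of b) of Theorem \ref{Qua}.}
Let $q\in\N$ and choose $p$ with $|\theta|=\|q\alpha\|$. Take $R=2qr$ and
choose $\beta$ so that $\omega=1/2$. Some $z_n$ satisfies
$|z_n-R\e(\beta)|<r$, and Lemma \ref{Polar} gives
$$
\|n\alpha-\beta\|<\frac r{2R}=\frac1{4q},\qquad
|n-R^2|<r(2R+r)\le5qr^2 .
$$
Reading (\ref{Key}) modulo $1$, we obtain
$$
\frac12=\|\omega\|\le q\|n\alpha-\beta\|+|n-R^2|\,|\theta|
<\frac14+5r^2q\|q\alpha\| .
$$
Hence $q\|q\alpha\|>1/(20r^2)$.
\qed

\section{Uniform discreteness of $X(\alpha)$}\label{Discrete}

These two arguments are those of \cite[\S 3]{Akiyama}, with a different choice
of $n$ in the second.
\bigskip

{\it Proof of c) of Theorem \ref{Qua}.}
Let $m>n$, $q=m-n$ and $d=|z_m-z_n|$. Lemma \ref{Polar} with $z=z_m$ gives
$$
q=(\sqrt m+\sqrt n)(\sqrt m-\sqrt n)\le2\sqrt m\,d,\qquad
\|q\alpha\|\le\frac d{2\sqrt m}.
$$
Multiplying, we get $C\le q\|q\alpha\|\le d^2$, that is, $d\ge\sqrt C$.
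\qed
\bigskip

{\it Proof of d) of Theorem \ref{Qua}.}
Let $q\in\N$. For every $n\in\N$, Lemma \ref{Polar} with $z=z_n$ gives
$$
2s\le|z_{n+q}-z_n|\le\frac q{2\sqrt n}+2\pi\sqrt n\,\|q\alpha\| .
$$
Letting $n\to\infty$ shows that $\|q\alpha\|\ne0$. Since $q/\|q\alpha\|\ge2$,
there is an integer $n$ between $q/(2\|q\alpha\|)$ and $q/\|q\alpha\|$. For
this $n$ the right side is at most
$(1/\sqrt2+2\pi)\sqrt{q\|q\alpha\|}<7\sqrt{q\|q\alpha\|}$. Hence
$q\|q\alpha\|>4s^2/49>s^2/13$.
\qed

\section{Open Questions}

Let $\alpha$ be badly approximable and put $c=\inf_{q\in\N}q\|q\alpha\|$. By
Theorem \ref{Qua}, the infimum $r(\alpha)$ of the admissible $r$ and the
supremum $s(\alpha)$ of the admissible $s$ satisfy
$$
\frac1{20}\le c\,r(\alpha)^2\le10,\qquad
\frac14\le\frac{s(\alpha)^2}c\le13 .
$$
What are the best constants here? In particular $r(\alpha)/s(\alpha)$ is
comparable to $1/c$, which supports Akiyama's remark that the golden angle is
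the best choice. Does it minimize this ratio exactly? Our bounds are too
coarse to decide.

\end{document}
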